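\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\calC}{\mathcal C}
\newcommand{\calG}{\mathcal G}
\newcommand{\fX}{\mathfrak X}
\newcommand{\Ap}{A_{p^\infty}}
\newcommand{\Ep}{E_{p^\infty}}
\newcommand{\Fc}{F^{cyc}}
\newcommand{\Fiw}{F_{\infty,w}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
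\newtheorem*{remark*}{Remark}

\begin{document}

\title{Ranks of Selmer groups over division towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a number field $F$, and let $F_\infty$ be a $p$-adic Lie extension of $F$ containing the $p$-power torsion of $A$. A conjecture of Harris and Coates--Howson predicts the Iwasawa rank of the dual Selmer group of $A$ over $F_\infty$. We deduce it from the algebraic independence of $p$-adic logarithms, a proof of which has recently been announced, in two cases: when $A$ has complex multiplication, and when the primes of positive $p$-rank account for at most half of the degree of $F$. The main step is to show that the decomposition groups above $p$ are in general position in every non-abelian tower which is not centralised by a complex conjugation. For the remaining elliptic curves we give an unconditional criterion.
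\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the main results}

Exact formulae for Selmer groups over a $p$-adic Lie extension start from a knowledge of their rank over the Iwasawa algebra. Thus Zerbes' formula for the generalised Euler characteristic~\cite{Z} assumes the $\mathfrak M_H(G)$-conjecture of~\cite{CFKSV}, and its proof uses the consequence that the dual Selmer group is torsion. This paper is about that rank.

Let $F$ be a number field of degree $d$, and let $p$ be an odd prime. We call a Galois extension $F_\infty/F$ \emph{admissible} if $\Sigma=\Gal(F_\infty/F)$ is a $p$-adic Lie group, only finitely many primes ramify, and $F_\infty$ contains the cyclotomic $\Zp$-extension $\Fc$. Let $A$ be an abelian variety of dimension $g$ over $F$, and write $\calC(A/F_\infty)$ for the Pontryagin dual of its $p$-primary Selmer group over $F_\infty$.

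For $v\mid p$ put $d_v=[F_v:\Qp]$, and let $f_v$ be the dimension of the largest quotient of $V_p(A)$ on which an open subgroup of the inertia group acts trivially. At a prime of good reduction, $f_v$ is the $p$-rank of the reduction. For an elliptic curve it is $0$ at the potentially supersingular primes and $1$ at the others. Put
\[
 r(A/F)=\sum_{v\mid p}d_v(g-f_v).
\]
The \emph{rank conjecture} asserts that
\begin{equation}\label{conj}
 \rank_{\Lambda(\Sigma)}\calC(A/F_\infty)=r(A/F).
\end{equation}
For ordinary $A$ it says that $\calC(A/F_\infty)$ is torsion, and it goes back to Harris~\cite{H1}. Coates and Howson~\cite{CH} formulated it for the division tower of an elliptic curve with arbitrary reduction. They proved the inequality $\geq$, and proved equality when every prime above $p$ is potentially supersingular. For abelian varieties see~\cite{OV}.

Our first two theorems depend on the following statement.
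\begin{itemize}
\item (Log) If $\alpha_1,\dots,\alpha_m\in\bar\QQ\subset\bar\QQ_p$ are multiplicatively independent $p$-adic units, then $\log_p\alpha_1,\dots,\log_p\alpha_m$ are algebraically independent over $\QQ$.
\end{itemize}
It is a special case of the $p$-adic Schanuel conjecture, a proof of which was announced by OpenAI in December 2026, as reported in~\cite{V}. We have not seen that proof, so we keep (Log) as an explicit hypothesis. It is used only in Lemma~\ref{specialise}.

For a set $P$ of primes above $p$, put $d(P)=\sum_{v\in P}d_v$.

\begin{thm}\label{main}
Assume (Log). Let $A$ be an abelian variety over $F$, and let $F_\infty$ be any admissible extension of $F$ containing $F(\Ap)$. Suppose that either
\begin{itemize}
\item[(i)] $A$ has complex multiplication over $\bar F$, or
\item[(ii)] the set $P=\{v\mid p: f_v>0\}$ satisfies $d(P)\leq d/2$.
\end{itemize}
Then the rank conjecture~\eqref{conj} holds.
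\end{thm}

There is no hypothesis on $\mu$-invariants, on Tate--Shafarevich groups, or on the Galois group of $F$ over $\QQ$. Case (ii) includes every elliptic curve over a quadratic field which is potentially supersingular at some prime above $p$.

We deduce Theorem~\ref{main} from a result which does not involve $A$. Let $S$ be a finite set of primes of $F$ containing those above $p$ and those ramified in $F_\infty$. Let $\fX$ be the Galois group of the maximal abelian pro-$p$ extension of $F_\infty$ unramified outside $S$. For $v\in S$ choose a prime $w$ of $F_\infty$ above $v$, with decomposition group $\Sigma_w$. Let $U_w$ be the Galois group of the maximal abelian pro-$p$ extension of $\Fiw$, and put $U_v=\Lambda(\Sigma)\otimes_{\Lambda(\Sigma_w)}U_w$. For a set $P$ of primes above $p$ there is a natural map
\[
 \iota_P:U_P=\bigoplus_{v\in P}U_v\longrightarrow\fX .
\]
Write $\rho:G_F\to\Sigma$ for the projection, and consider the conditions
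\begin{itemize}
\item (Nonab) $\Lie\Sigma$ is not abelian.
\item (Odd) There is no complex conjugation $c\in G_\QQ$ such that $\rho(c\nu c)=\rho(\nu)$ for all $\nu$ in an open subgroup of $G_F\cap cG_Fc$.
\end{itemize}
Fix embeddings of $\bar\QQ$ in $\CC$ and in $\bar\QQ_p$. The first gives a complex conjugation $c$. Through the second, each $j:F\to\bar\QQ$ induces a prime above $p$. We call $P$ \emph{one-sided} if $j$ and $cj$ never both induce primes in $P$.

\begin{thm}\label{general}
Assume (Log), and let $F_\infty$ be admissible with $\mu_p\subset F_\infty$. Suppose that either (Nonab) and (Odd) hold, or $P$ is one-sided. Then $U_P$ has rank $d(P)$, the module $\fX$ has rank $d/2$, and the image of $\iota_P$ has the largest possible rank, namely $\min\{d(P),d/2\}$.
\end{thm}

The ranks of $U_P$ and $\fX$ are well known. So is the principle that (Log) turns a question about $p$-adic logarithms of units into one about a matrix of linear forms in indeterminates; see Jaulent~\cite{J}, Maire~\cite{M}, and the discussion of structural rank in~\cite{W}. The one-sided case follows at once from this principle, by the familiar argument which derives Leopoldt's conjecture for a CM type (cf.~\cite{HT}) from Schanuel's conjecture. For other $P$ the matrix of linear forms can have deficient rank at every level of a tower (Section~\ref{example}). The new point is that (Nonab) and (Odd) exclude this asymptotically, for every $P$. We prove it by giving the indeterminates random Gaussian values and finding the limiting distribution of the singular values.

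Theorem~\ref{main} falls short of the full conjecture. In particular, it does not cover an elliptic curve without complex multiplication which is ordinary at all primes above $p$. For such curves we have only the following criterion, which does not need (Log).

Let $E$ be an elliptic curve without complex multiplication and $F_\infty=F(\Ep)$. By Serre's theorem~\cite{Se}, after replacing $F$ by $F(E_{p^k})$ for some $k\geq1$ we may assume that $\Sigma=1+p^kM_2(\Zp)$. Then $\Sigma=H\times Z$, where $H=\Sigma\cap\SL_2(\Zp)=\Gal(F_\infty/\Fc)$ and $Z\cong\Zp$ is the centre. Let $\sigma$ be an absolutely irreducible Artin representation of $H$, realised on a lattice over the integers $O$ of a finite extension of $\Qp$. Let $K_\sigma$ be the finite extension of $\Fc$ fixed by $\ker\sigma$, and put
\[
 s(\sigma)=\rank_{O[[Z]]}\big(\calC(E/K_\sigma)\otimes\sigma\big)_H .
\]

\begin{thm}\label{criterion}
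For all but finitely many $\sigma$,
\[
 s(\sigma)\geq\dim\sigma\cdot\rank_{\Lambda(\Sigma)}\calC(E/F_\infty).
\]
Hence~\eqref{conj} holds if $s(\sigma)<(r(E/F)+1)\dim\sigma$ for infinitely many $\sigma$.
\end{thm}

Harris' original argument needed an inequality of this kind for the trivial representation, and Balister and Howson~\cite{BH} showed that it can fail for general modules. The proof of Theorem~\ref{criterion} shows that for these groups it fails at only finitely many representations of $H$.

\subsection{Notation}

We write $G_K$ for the absolute Galois group of a field $K$, and $G_S(K)$ for the Galois group of the maximal extension unramified outside $S$ and the infinite primes. When $A$ is present, $S$ also contains its primes of bad reduction. We write $M^\vee$ for the Pontryagin dual and $M(p)$ for the $p$-primary subgroup of $M$. Homomorphisms of profinite groups are continuous. The Iwasawa algebra of a compact $p$-adic Lie group $G$ is $\Lambda(G)$.

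Fix a uniform open normal subgroup $\Sigma_0$ of $\Sigma$. Put $\Sigma_n=\Sigma_0^{p^n}$, and let $F_n$ be its fixed field. The symbols $o$ and $O(\cdot)$ refer to $n\to\infty$.

\section{Preliminaries}

\subsection{The Selmer group}

For $v\in S$ put $J_v(F_\infty)=\varinjlim_n\bigoplus_{w\mid v}H^1(F_{n,w},A)(p)$. The Selmer group is given by the exact sequence
\[
 0\to\Sel(A/F_\infty)\to H^1(G_S(F_\infty),\Ap)\to\bigoplus_{v\in S}J_v(F_\infty).
\]
Suppose that $F(\Ap)\subset F_\infty$, and put $T=(\Ap)^\vee$. The middle term is then $\Hom(\fX,\Ap)$, so the dual sequence is
\begin{equation}\label{presentation}
 \bigoplus_{v\in S}J_v(F_\infty)^\vee\xrightarrow{\ \lambda\ }\fX\otimes T\longrightarrow\calC(A/F_\infty)\longrightarrow0 .
\end{equation}

\subsection{Ranks of Iwasawa modules}\label{ranks}

If $G$ is uniform, then $\Lambda(G)$ is a Noetherian local domain of finite global dimension~\cite{L}. The rank of a finitely generated module is its dimension over the skew field of fractions, and can be computed from a finite free resolution. For general $G$ one takes the rank over a uniform open subgroup and divides by the index.

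Free resolutions show that induction from a closed subgroup preserves ranks. They also show that tensoring with a representation on $\Zp^k$ multiplies ranks by $k$. All the numbers in Theorems~\ref{main} and~\ref{general} are multiplied by $[F':F]$ when $F$ is replaced by a finite extension $F'\subset F_\infty$, so we may make such replacements freely.

We use the following result of Harris~\cite[Theorem 1.10]{H2}.

\begin{thm}\label{harris}
Let $G$ be uniform of dimension $\delta\geq1$, and let $M$ be a finitely generated $\Lambda(G)$-module. Then
\[
 \rank_{\Zp}M_{G^{p^n}}=p^{\delta n}\rank_{\Lambda(G)}M+O(p^{(\delta-1)n}).
\]
\end{thm}

We also use that $\dim H^i(G^{p^n},\Qp)\leq\binom{\delta}{i}$ for all $n$~\cite{L}. The modules $\fX$ and $U_w$ are finitely generated, by inflation-restriction and Nakayama's lemma.

\subsection{A lemma on permutation representations}\label{random}

Let $\calG$ be a finite group acting transitively on a set $X$ with $N$ elements. Let $c\in\calG$ satisfy $c^2=1$, and let $Y\subset X$ have $\beta N$ elements. The group acts on $L=\CC^X$ by $(\tau f)(j)=f(\tau^{-1}j)$. Let $y$ be multiplication by the characteristic function of $Y$, and put
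\[
 e=\frac{1+c}2,\qquad z=\frac1{\#\calG}\sum_{\tau\in\calG}\tau c\tau^{-1},\qquad \tr=\frac1N\Tr_L .
\]
Let $\ell$ be the number of irreducible constituents of $L$, counted with multiplicity.

\begin{lem}\label{MP}
Consider a sequence of such data, with $\beta$ fixed, in which $\ell/N\to0$ and $\tr(z^2)\to0$. Then there are elements $a\in\CC[\calG]$ such that
\[
 \rank(yae)\geq\big(\min\{\beta,\tfrac12\}-o(1)\big)N .
\]
\end{lem}

The proof adapts the moment method for Wishart matrices. We recall the facts that it needs from~\cite[Lectures 9, 12 and 23]{NS}. Let $|s|$ be the number of cycles of $s\in S_m$, and let $\gamma=(1\,2\,\cdots\,m)$. Then $|s|+|\gamma s|\leq m+1$. Call $s$ \emph{planar} if equality holds; the cycles of the planar permutations are the non-crossing partitions. For $x>0$, the numbers $\sum_{s\text{ planar}}x^{|s|}$ are the moments of the Marchenko--Pastur law with parameter $x$. This is a compactly supported probability measure whose mass at $0$ is $\max\{0,1-x\}$.

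\begin{proof}
We may assume $\beta>0$. Let $a=(\#\calG)^{-1/2}\sum_\tau g_\tau\tau$, where the $g_\tau$ are independent standard complex Gaussian variables, and put $B=yae$. For $m\geq1$, Wick's formula gives
\[
 \mathbb E\tr\big((B^*B)^m\big)=\mathbb E\tr\big((ea^*ya)^m\big)=\sum_{s\in S_m}t(s),
\]
where
\[
 t(s)=\mathbb E\tr\prod_{k=1}^m\big(e\,\tau_{s(k)}^{-1}\,y\,\tau_k\big)
\]
and $\tau_1,\dots,\tau_m$ are independent uniformly distributed elements of $\calG$.

Suppose first that $s$ is not planar. Every matrix in the product has non-negative entries, and $y\leq1$ entry by entry. So $t(s)$ is non-negative, and can only increase if each $y$ is deleted. After this deletion the product lies in $\CC[\calG]$. Let $\pi$ be an irreducible unitary representation of dimension $D$. Each $\tau_k$ occurs once as itself and once as its inverse, so the orthogonality relations $\mathbb E\,\pi(\tau)_{ij}\overline{\pi(\tau)_{i'j'}}=\delta_{ii'}\delta_{jj'}/D$ give
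\[
 \mathbb E\Tr_\pi\prod_{k=1}^m\big(e\,\tau_{s(k)}^{-1}\tau_k\big)
 =D^{|s|-m}(\Tr_\pi e)^{|\gamma s|}\leq D^{|s|+|\gamma s|-m}\leq1 .
\]
Summing over the constituents of $L$ shows that $0\leq t(s)\leq\ell/N=o(1)$.

Now let $s$ be planar. We claim that
\begin{equation}\label{planar}
 t(s)=\beta^{|s|}\,2^{-|\gamma s|}+o(1).
\end{equation}
Transitivity gives $\mathbb E\,\tau^{-1}y\tau=\beta$, and by definition $\mathbb E\,\tau e\tau^{-1}=(1+z)/2$. As $z$ is self-adjoint, $|\tr(zM)|\leq\tr(z^2)^{1/2}=o(1)$ for every operator $M$ of norm at most $1$. In particular $\tr e=\frac12+o(1)$, and this proves~\eqref{planar} for $m=1$.

If $m\geq2$, then one of $s$ and $\gamma s$ has more than $m/2$ cycles, and therefore has a fixed point $k$. We read indices modulo $m$.
\begin{itemize}
\item If $s(k)=k$, averaging over $\tau_k$ replaces $e\tau_k^{-1}y\tau_ke$ by $\beta e$. Thus $t(s)=\beta t(s')$, where $s'\in S_{m-1}$ satisfies $|s'|=|s|-1$ and $|\gamma s'|=|\gamma s|$.
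\item If $s(k)=k-1$, averaging over $\tau_{k-1}$ replaces $y\tau_{k-1}e\tau_{k-1}^{-1}y$ by $y(1+z)y/2$. Thus $t(s)=t(s')/2+o(1)$, where $s'\in S_{m-1}$ satisfies $|s'|=|s|$ and $|\gamma s'|=|\gamma s|-1$.
\end{itemize}
In both cases $s'$ is planar, so~\eqref{planar} follows by induction.

Let $\nu$ be the expected distribution of the eigenvalues of $2B^*B$ on $eL$, normalised to have mass $1$. Its $m$th moment is
\[
 \frac{2^m}{\tr e}\sum_{s\in S_m}t(s)=\sum_{s\text{ planar}}(2\beta)^{|s|}+o(1).
\]
Hence $\nu$ converges weakly to the Marchenko--Pastur law with parameter $2\beta$. Since $\{0\}$ is closed, $\limsup\nu(\{0\})\leq\max\{0,1-2\beta\}$. The expected rank of $B$ is $(1-\nu(\{0\}))\dim eL$, and some choice of $a$ attains at least this value.
\end{proof}

\section{Local results}

In this section $F_\infty$ is admissible and contains $\mu_p$. Since it contains $\Fc$, every $\Sigma_w$ is infinite. So the number of primes of $F_n$ above $S$ is $o([F_n:F])$.

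\subsection{Local Galois groups}

\begin{lem}\label{localrank}
The $\Lambda(\Sigma)$-rank of $U_v$ is $d_v$ if $v\mid p$, and $0$ if $v\nmid p$.
\end{lem}

\begin{proof}
We compute the rank of $U_w$ over $\Lambda(\Sigma_w)$. Let $G\subset\Sigma_w$ be a uniform open subgroup, and let $K_n\subset\Fiw$ be the fixed field of $G^{p^n}$. By inflation-restriction, the dimensions of $\Hom(U_w,\Qp)^{G^{p^n}}$ and $\Hom(G_{K_n},\Qp)$ differ by a bounded amount. By local class field theory the second is $[K_n:\Qp]+1$ if $v\mid p$, and $1$ otherwise. Now apply Theorem~\ref{harris}.
\end{proof}

\subsection{The local conditions}

Suppose that $F(\Ap)\subset F_\infty$. For $w\mid p$, let $T_w\subset T$ consist of the elements fixed by an open subgroup of the inertia group. It is a $\Sigma_w$-stable $\Zp$-direct summand of rank $f_v$.

\begin{lem}\label{localcond}
If $v\nmid p$, then $J_v(F_\infty)^\vee$ has rank $0$. If $v\mid p$, then
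\[
 J_v(F_\infty)^\vee=\Lambda(\Sigma)\otimes_{\Lambda(\Sigma_w)}(U_w\otimes T_w)\subset U_v\otimes T .
\]
This module has rank $d_vf_v$, and on it the map $\lambda$ of~\eqref{presentation} agrees with $\iota_{\{v\}}\otimes1$.
\end{lem}

\begin{proof}
The module $J_v(F_\infty)^\vee$ is induced from the dual of $H^1(\Fiw,A)(p)$. If $v\nmid p$, Kummer theory identifies this group with $H^1(\Fiw,\Ap)=\Hom(U_w,\Ap)$, and Lemma~\ref{localrank} applies.

Let $v\mid p$, and let $D_w=T_w^\vee$, a quotient of $\Ap$. The field $\Fiw$ contains the cyclotomic $\Zp$-extension of $F_v$, so it is deeply ramified. By Coates and Greenberg~\cite[\S4]{CG}, the surjection $H^1(\Fiw,\Ap)\to H^1(\Fiw,A)(p)$ is then identified with the natural map to $H^1(\Fiw,D_w)=\Hom(U_w,D_w)$. Taking duals and using Lemma~\ref{localrank} gives the assertions.
\end{proof}

\section{Global results}

Throughout this section $F_\infty$ is admissible and contains $\mu_p$. Enlarging $F$, we assume that $F$ is totally imaginary and that $\Sigma=\Sigma_0$.

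\subsection{Logarithms of units}\label{units}

Let $X$ be the set of embeddings $F_n\to\bar\QQ$, so that $N=\#X=d\,[\Sigma:\Sigma_n]$. Let $\calG$ be the Galois group of the normal closure of $F_n$ over $\QQ$, and let $c\in\calG$ be complex conjugation. Given $P$, let $Y\subset X$ consist of the embeddings whose restriction to $F$ induces a prime \emph{outside} $P$. We are in the situation of Section~\ref{random}, with
\[
 \beta=1-d(P)/d .
\]
Let $R_n$ be the rank of the matrix $\big(\log_pj(u)\big)$, where $j$ runs over $Y$ and $u$ over the units of $F_n$. Clearly $R_n\leq\min\{\beta,\frac12\}N$.

\begin{lem}\label{specialise}
Assume (Log). Then $R_n\geq\rank(yae)-1$ for every $a\in\CC[\calG]$.
\end{lem}

\begin{proof}
Let $\alpha_1,\dots,\alpha_m$ be fundamental units of the normal closure of $F_n$. Expressing $j(u)$ in terms of them gives a linear form $l_{j,u}$ with integer coefficients, such that
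\[
 \phi(j(u))=l_{j,u}\big(\phi(\alpha_1),\dots,\phi(\alpha_m)\big)
\]
for every homomorphism $\phi$ from the units to the additive group of a field of characteristic zero. Taking $\phi=\log_p$ and using (Log), we see that $R_n$ is the rank of the matrix $(l_{j,u})$ over the field of rational functions in $m$ variables. It is therefore at least the rank of $\big(\phi(j(u))\big)$ for any complex-valued $\phi$.

If $a=\sum a_\tau\tau$, take $\phi(x)=\sum a_\tau\log|\tau^{-1}x|$. Put $\mathbf l(u)=(\log|j(u)|)_{j\in X}\in L$. Then $\phi(j(u))$ is the $j$th coordinate of $a\,\mathbf l(u)$. By Dirichlet's theorem the vectors $\mathbf l(u)$ span a hyperplane of $eL$. The lemma follows.
\end{proof}

\begin{lem}\label{length}
If (Nonab) holds, then $\ell/N\to0$.
\end{lem}

\begin{proof}
Put $\Delta=\Sigma/\Sigma_n$, and let $k$ be its number of conjugacy classes. We have $L=\bigoplus_\sigma(\Ind_F^\QQ\sigma)^{\dim\sigma}$, where $\sigma$ runs over the irreducible representations of $\Delta$. By Frobenius reciprocity every constituent of $\Ind_F^\QQ\sigma$ has dimension at least $\dim\sigma$, so there are at most $d$ of them. By the Cauchy--Schwarz inequality,
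\[
 \frac\ell N\leq\frac1{\#\Delta}\sum_\sigma\dim\sigma\leq\Big(\frac k{\#\Delta}\Big)^{1/2}.
\]
Now $k/\#\Delta$ is the proportion of pairs in $\Delta$ which commute. It tends to the Haar measure of the set of commuting pairs in $\Sigma$. The logarithm identifies this set with the zero set of the Lie bracket on a lattice in $\Lie\Sigma\times\Lie\Sigma$. As the bracket is a non-zero polynomial map, the measure is $0$.
\end{proof}

\begin{lem}\label{central}
If (Odd) holds, then $\tr(z^2)\to0$.
\end{lem}

\begin{proof}
Let $c_1,c_2$ be independent random conjugates of $c$ in $G_\QQ$. Then $\tr(z^2)$ is the probability that $c_1j=c_2j$ for a random $j\in X$. By transitivity we may fix $j$ to be the inclusion. So $\tr(z^2)$ decreases to the probability that $c_1$ and $c_2$ agree on $F_\infty$. Suppose that this is positive. By Fubini's theorem there is a $c_1$ for which
\[
 \Theta=\{\tau\in G_\QQ:\tau c_1\tau^{-1}=c_1\text{ on }F_\infty\}
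\]
has positive measure.

Let $\mathcal N\subset G_F$ be an open normal subgroup of $G_\QQ$. Choose $\tau_0\in\Theta$ such that $\Theta\cap\mathcal N\tau_0$ has positive measure, and put $c_0=\tau_0c_1\tau_0^{-1}$. If $\nu\in\mathcal N$ and $\nu\tau_0\in\Theta$, then $\nu c_0\nu^{-1}$ and $c_0$ agree on $F_\infty$. This says that $\rho(c_0\nu c_0)=\rho(\nu)$. The elements of $\mathcal N$ satisfying the last equation form a closed subgroup. It has positive measure, so it is open, which contradicts (Odd).
\end{proof}

\begin{prop}\label{unitrank}
Under the hypotheses of Theorem~\ref{general}, $R_n/N\to\min\{\beta,\frac12\}$.
\end{prop}

\begin{proof}
If (Nonab) and (Odd) hold, combine Lemmas~\ref{MP}, \ref{specialise}, \ref{length} and~\ref{central}. If $P$ is one-sided, then $Y$ meets every pair $\{j,cj\}$. Hence $y$ is injective on $eL$, which has dimension $N/2$, and we apply Lemma~\ref{specialise} with $a=1$.
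\end{proof}

\subsection{Calculation of the rank of $\iota_P$}

\begin{proof}[Proof of Theorem~\ref{general}]
The rank of $U_P$ is given by Lemma~\ref{localrank}. Let $C_P$ be the cokernel of $\iota_P$. We consider three subspaces of $\Hom(G_S(F_n),\Qp)$, defined by the following conditions at all primes above $P$:
\begin{itemize}
\item $B_n$: the homomorphism vanishes on the decomposition group;
\item $B_n'$: it vanishes on the inertia group;
\item $B_n''$: it vanishes on $G_{\Fiw}$.
\end{itemize}
Both $B_n'$ and $B_n''$ contain $B_n$. Each prime of $F_n$ above $P$ contributes at most $1$ to the codimension of $B_n$ in $B_n'$, and at most $\dim\Sigma$ to its codimension in $B_n''$. There are $o(N)$ such primes, so $\dim B_n''=\dim B_n'+o(N)$.

The restriction map $\Hom(G_S(F_n),\Qp)\to\Hom(\fX,\Qp)^{\Sigma_n}$ has kernel and cokernel of bounded dimension, by inflation-restriction. The inverse image of $\Hom(C_P,\Qp)^{\Sigma_n}$ is $B_n''$. Therefore
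\[
 \rank_{\Zp}(C_P)_{\Sigma_n}=\dim B_n'+o(N).
\]
By class field theory, $B_n'$ is the space of linear forms on $\bigoplus F_{n,w}$ which vanish on the logarithms of the units, where $w$ runs over the primes above $p$ which are not above $P$. So $\dim B_n'=\beta N-R_n$. Theorem~\ref{harris} and Proposition~\ref{unitrank} now give
\[
 \rank_{\Lambda(\Sigma)}C_P=d\big(\beta-\min\{\beta,\tfrac12\}\big)=\max\{0,\,d/2-d(P)\}.
\]
The empty set is one-sided, and $C_\emptyset=\fX$. So $\fX$ has rank $d/2$, and the theorem follows by subtraction.
\end{proof}

\subsection{Calculation of the rank of $\calC(A/F_\infty)$}

Suppose that $F(\Ap)\subset F_\infty$. Counting ranks in~\eqref{presentation} with Lemma~\ref{localcond} gives
\begin{equation}\label{count}
 \rank\calC(A/F_\infty)=r(A/F)+2g\,(\rank\fX-d/2)+\rank\ker\lambda .
\end{equation}
The preceding proof shows that $\rank\fX\geq d/2$ without (Log), since $R_n\leq N/2$. So the inequality $\geq$ in~\eqref{conj} is unconditional.

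\begin{prop}\label{selmerrank}
Assume (Log). Let $K$ be a finite extension of $\Qp$, and let $V_p(A)\otimes K=\bigoplus_iV_i$ be a decomposition into $\Sigma$-stable subspaces. Let $P_i$ be the set of $v\mid p$ at which $V_i$ has a non-zero quotient fixed by an open subgroup of the inertia group. Suppose that, for each $i$, we have $d(P_i)\leq d/2$ and Theorem~\ref{general} applies to $P_i$. Then~\eqref{conj} holds.
\end{prop}

\begin{proof}
We have $T\otimes K=\bigoplus_iV_i^*$. The subspace $T_w\otimes K$ is the sum of its intersections with the $V_i^*$, and the $i$th intersection is zero unless $v\in P_i$. By Lemma~\ref{localcond},
\[
 \bigoplus_{v\mid p}J_v(F_\infty)^\vee\otimes K\subset\bigoplus_iU_{P_i}\otimes V_i^*,
\]
and $\lambda$ is the restriction of $\bigoplus_i\iota_{P_i}\otimes1$. The kernel of this last map is $\bigoplus_i\ker(\iota_{P_i})\otimes V_i^*$, which has rank $0$ by Theorem~\ref{general}. The primes not dividing $p$ contribute rank $0$. So $\ker\lambda$ has rank $0$. As $\rank\fX=d/2$, the result follows from~\eqref{count}.
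\end{proof}

\subsection{Example}\label{example}

Let $F=\QQ(\sqrt{11})$ and $p=5$. Then $5=\pi\pi'$ with $\pi=4+\sqrt{11}$ and $\pi'=4-\sqrt{11}$. Consider
\[
 E:\ y^2=x^3+\pi x+\pi'.
\]
Its reduction modulo $\pi$ is the supersingular curve $y^2=x^3+3$, and its reduction modulo $\pi'$ is the ordinary curve $y^2=x^3+3x$. So $P=\{(\pi')\}$ has $d(P)=d/2$. Granted (Log), Theorem~\ref{main} shows that $\calC(E/F_\infty)$ has rank exactly $1$ for every admissible $F_\infty$ containing $F(E_{5^\infty})$.

This $P$ is not one-sided, and the conclusion of Theorem~\ref{general} is false for it in the tower $F(\mu_{5^\infty})$. There complex conjugation is central. The part of $U_P$ which it fixes has positive rank, whereas the corresponding part of $\fX$ is torsion by Iwasawa's theorem. So some hypothesis on the tower is necessary.

\section{Division towers}

\subsection{The general case}

We now verify the conditions of Theorem~\ref{general}. We use Faltings' theorem~\cite{F}: for an abelian variety $B$ over a number field $K$, the $G_K$-module $V_p(B)$ is semisimple, with commutant $\End_K(B)\otimes\Qp$.

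\begin{lem}\label{conditions}
Let $F_\infty$ be admissible and contain $F(\Ap)$, where $A\neq0$. Then (Odd) holds. If $A$ does not have complex multiplication over $\bar F$, then (Nonab) holds.
\end{lem}

\begin{proof}
If $\Lie\Sigma$ is abelian, then an open subgroup of $G_F$ acts on $V_p(A)$ semisimply through an abelian quotient. Its commutant contains a commutative semisimple algebra of dimension $2g$. By Faltings' theorem $A$ has complex multiplication.

Suppose that (Odd) fails for a complex conjugation $c$. Choose a totally imaginary finite Galois extension $K/\QQ$ containing $F$, such that $\rho(c\nu c)=\rho(\nu)$ on $G_K$. Let $K^+$ be the fixed field of $c$, and let $B$ be the Weil restriction of $A_K$ to $K^+$. Then $V_p(B)$ is induced from $V_p(A)$. It is the sum of two copies of $V_p(A)$ interchanged by $c$, and $\nu\in G_K$ acts on them as $\nu$ and as $c\nu c$. These two actions coincide, so $c$ commutes with $G_K$ on $V_p(B)$. By Faltings' theorem, $c$ acts as an element of $\End_K(B)\otimes\Qp$.

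Embed $\bar\QQ$ in $\CC$ so that $c$ is induced by complex conjugation. Then $V_p(B)=H_1(B(\CC),\QQ)\otimes\Qp$, and $c$ preserves $H_1(B(\CC),\QQ)$. Hence $c$ acts as an element of $\End_K(B)\otimes\QQ$, and so preserves the two summands of the Hodge decomposition. But $c$ is antiholomorphic on $B(\CC)$, so it interchanges them. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The field $F_\infty$ contains $\mu_p$, by the Weil pairing. Suppose first that $A$ does not have complex multiplication, so that (ii) holds. By Lemma~\ref{conditions}, Theorem~\ref{general} applies to every set of primes above $p$. Apply Proposition~\ref{selmerrank} with the single summand $V_1=V_p(A)$.

Now suppose that $A$ has complex multiplication. Its endomorphisms are defined over $F(\Ap)$, so after enlarging $F$ inside $F_\infty$ they are defined over $F$. Over a suitable $K$, the space $V_p(A)\otimes K$ is then a sum of characters $V_i$. By the theory of complex multiplication~\cite{ST}, each $V_i$ comes from an algebraic Hecke character of infinity type $\sum_jn_j\,j$, where $n_j\in\{0,1\}$ and $n_j+n_{cj}=1$. On an open subgroup of the units of $F_v$, the character is $x\mapsto\prod j(x)^{n_j}$ or its inverse, the product being over the $j$ which induce $v$. So if $v\in P_i$, then $n_j=0$ for all these $j$. It follows that $P_i$ is one-sided, and in particular that $d(P_i)\leq d/2$. Proposition~\ref{selmerrank} completes the proof.
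\end{proof}

\begin{cor}
Assume (Log). Let $A$ have complex multiplication and potentially ordinary reduction at all primes above $p$, and let $F_\infty\supset F(\Ap)$ be admissible. Then $\calC(A/F_\infty)$ is $\Lambda(\Sigma)$-torsion, and
\[
 \cork_{\Zp}\Sel(A/F_n)=O\big(p^{(\dim\Sigma-1)n}\big).
\]
\end{cor}

\begin{proof}
Here $r(A/F)=0$. The kernel of $\Sel(A/F_n)\to\Sel(A/F_\infty)^{\Sigma_n}$ lies in $H^1(\Sigma_n,\Ap)$, whose corank is at most $2g\dim\Sigma$. Now apply Theorem~\ref{harris}.
\end{proof}

\subsection{Elliptic curves without complex multiplication}

We return to the situation of Theorem~\ref{criterion}, so $\Sigma=H\times Z$. We do not assume (Log). For a finitely generated $\Lambda(\Sigma)$-module $M$ put
\[
 h_i(M,\sigma)=\rank_{O[[Z]]}H_i(H,M\otimes\sigma).
\]

\begin{lem}\label{nakayama}
For all but finitely many $\sigma$ we have $h_0(M,\sigma)\geq\dim\sigma\cdot\rank M$.
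\end{lem}

\begin{proof}
Let $r=\rank M$. Mapping $M$ to its tensor product with the skew field of fractions and clearing denominators, we obtain a quotient $I$ of $M$ and an exact sequence
\[
 0\to I\to\Lambda(\Sigma)^r\to C\to0
\]
with $C$ torsion. It is enough to prove the inequality for $I$.

The group $H$ is a Poincar\'e group of dimension $3$~\cite{L}. Its orientation character is trivial, because the adjoint representation has determinant $1$. Hence $H_3(H,-)$ is the functor of $H$-invariants, and the higher homology groups vanish. The module $\Lambda(\Sigma)\otimes\sigma$ is free, so the long exact sequence gives
\[
 H_3(H,I\otimes\sigma)=0,\qquad H_2(H,I\otimes\sigma)\cong(C\otimes\sigma)^H .
\]

Put $H_m=H\cap\Sigma_m$. The $C^{H_m}$ form an ascending chain of $\Lambda(\Sigma)$-submodules of $C$, which is stationary from some $m_0$ onwards. As $\sigma$ has open kernel, $(C\otimes\sigma)^H=(C^{H_{m_0}}\otimes\sigma)^H$. After inverting $p$ this vanishes unless $\sigma^{H_{m_0}}\neq0$. Since $\sigma$ is irreducible, that happens only if $\sigma$ factors through the finite group $H/H_{m_0}$. So $h_2(I,\sigma)=0$ for all but finitely many $\sigma$.

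Finally, a finite free resolution of $I$ shows that $\sum_i(-1)^ih_i(I,\sigma)=r\dim\sigma$. Hence $h_0(I,\sigma)=r\dim\sigma+h_1(I,\sigma)$ for all but finitely many $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Put $H'=\ker\sigma$, and consider the restriction map
\[
 \Sel(E/K_\sigma)\to\Sel(E/F_\infty)^{H'}.
\]
By the snake lemma, as in~\cite[\S4.2]{Z}, its cokernel is built from subquotients of $H^2(H',\Ep)$ and of the kernels of the local restriction maps. These kernels are $H^1(H'_w,\Ep)$ for $w\nmid p$, and $H^1(H'_w,D_w)$ for $w\mid p$ by~\cite{CG}. All these groups are cofinitely generated over $\Zp$, and $K_\sigma$ has only finitely many primes above $S$. So the kernel of
\[
 \calC(E/F_\infty)_{H'}\to\calC(E/K_\sigma)
\]
is finitely generated over $\Zp$. It follows that $s(\sigma)\geq h_0(\calC(E/F_\infty),\sigma)$, and Lemma~\ref{nakayama} gives the first assertion.

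For the second, note that $\rank\calC(E/F_\infty)$ is an integer, since $\Sigma$ is uniform. It is at least $r(E/F)$ by~\eqref{count}, and it is less than $r(E/F)+1$ by the hypothesis and the first assertion.
\end{proof}

\end{document}
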